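\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\g{\mathfrak{g}}
\newcommand\M{\mathfrak{M}}
\newcommand\Mh{\widehat{\mathfrak{M}}}
\newcommand\fL{\mathfrak{L}}
\newcommand\fl{\mathfrak{l}}
\newcommand\fm{\mathfrak{m}}
\newcommand\fn{\mathfrak{n}}
\newcommand\ft{\mathfrak{t}}
\newcommand\fV{\mathfrak{V}}
\newcommand\fP{\mathfrak{P}}
\newcommand\cT{\mathcal{T}}
\newcommand\cO{\mathcal{O}}
\newcommand\cH{\mathcal{H}}
\newcommand\cI{\mathcal{I}}
\newcommand\ot{\otimes}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\HH}{HH}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
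\newtheorem{defin}[theo]{Definition}
\newtheorem{example}[theo]{Example}
\renewcommand{\theenumi}{\alph{enumi}}
\numberwithin{equation}{section}

\begin{document}
\title{Quantum deformations of equivariant map algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group act on a smooth affine variety $X$ and on a simple Lie algebra $\g$, and let $\M$ be the Lie algebra of equivariant regular maps from $X$ to $\g$. Over curves and surfaces, such Lie algebras give rise to Yangians, quantum affine algebras and quantum toroidal algebras. We show that this series ends in dimension two. If $\dim X\ge 3$, the action on $X$ is free and $\g$ is not of type $A$, then every deformation of the enveloping algebra of the universal central extension of $\M$ is obtained by twisting the product with vector fields. For a non-trivial group we assume a mild finiteness condition on the deformation.

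It follows that, outside type $A$, a toroidal Lie algebra in three or more variables has no quantization extending the quantum affine algebra. We also determine the first order deformations of $U(\M)$ over surfaces, and show that $\M$ has non-triangular Lie bialgebra structures only over curves.
\end{abstract}

\maketitle

\section*{Introduction}

Much of the interest in the representations of current and loop algebras comes from the fact that these Lie algebras can be quantized. Let $\Gamma$ be a finite group acting on a smooth affine variety $X$ of dimension $d$ and on a simple Lie algebra $\g$. The equivariant regular maps $X\to\g$ form the \emph{equivariant map algebra} $\M$. Neher, Savage and Senesi \cite{NSS} proved that its irreducible finite-dimensional representations are evaluation representations, up to one-dimensional factors. Extensions between them were computed by Kodera \cite{Ko} and Neher--Savage \cite{NS}. These results have the same form for every $d$, so it is natural to ask whether they have a quantum counterpart for every $d$. The purpose of this paper is to show that they do not.

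For $d=1$ one has the Yangians and quantum affine algebras \cite{Dr85,CP}, and the quasi-Hopf algebras attached to curves by Enriquez and Rubtsov \cite{ER}. For $d=2$ there are the quantum toroidal algebras of Ginzburg, Kapranov and Vasserot \cite{GKV}, their twisted versions \cite{CJKT}, and the deformed double current algebras of Guay and Yang \cite{Gu,GY}. Their classical limits involve the universal central extension $\Mh$ of $\M$. For $d\ge3$, quantum toroidal algebras have been proposed by generators and relations \cite{GJXZ}. To our knowledge, it has remained open whether $U(\Mh)$ has a flat deformation of this kind.

One source of deformations is present in every dimension. Invariant vector fields on $X$ act on $U(\Mh)$ by derivations, and one can use them to twist the product, as in the Moyal formula. We call the result a \emph{twist}. A twist is not an analogue of a Yangian: it replaces functions on $X$ by a star product and leaves all evaluation maps intact. Our main result (Theorem~\ref{thm:main}) is that \emph{if $d\ge3$, $\g$ is not of type $A$ and $\Gamma$ acts freely, then every bounded deformation of $U(\Mh)$ is equivalent to a twist.} Boundedness (Definition~\ref{def:def}) is a weak finiteness condition, which is not needed when $\Gamma$ is trivial. We make no assumption about a coproduct, a grading or the shape of the relations. Fixed points of codimension at least three are also allowed if $\M$ is perfect.

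As a consequence, \emph{outside type $A$, no flat deformation of the enveloping algebra of a toroidal Lie algebra in three or more variables extends the quantum affine algebra} (Corollary~\ref{cor:toroidal}). For $d=2$ the same calculation produces exactly one further family of first order deformations of $U(\M)$, parameterized by the invariant bivector fields on $X$ (Corollary~\ref{cor:first}). For $d\ge2$, and with no restriction on $\g$ or on the stabilizers, every Lie bialgebra structure on $\M$ is triangular (Proposition~\ref{prop:bialg}).

The reason is geometric. Deformations are controlled by the cohomology of the symmetric powers of $\M$, and the $n$-th power is a family of $n$-point evaluation representations over $X^n$. We show that where the points are distinct, the cohomology in low degrees comes from vector fields alone. Any other class is therefore supported on the diagonals. These have codimension $d$, so they contribute only in degrees at least $d$. Cobrackets live in degree one, and deformations of the product in degree two.

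Second extension groups for untwisted current algebras were studied by Boe, Drupieski, Macedo and Nakano \cite{BDMN}. We need them in families and in the twisted case, and obtain them from the Artin--Rees lemma. One step uses the coordinatization argument familiar from root-graded Lie algebras \cite{BM,BZ}. Costello \cite{Cos} used Hochschild cohomology to prove a uniqueness theorem for double current algebras of $\mathfrak{gl}_n$, and Lie bialgebra structures on current algebras in one variable were classified in \cite{MSZ}. Two questions remain open here. We do not prove that the first order deformations over an arbitrary surface extend to all orders. In type $A$, where noncommutative coordinate rings give further deformations, we obtain only a first order statement.

The paper is organized as follows. Section~\ref{sec:review} recalls facts about deformations of enveloping algebras, and Section~\ref{sec:twists} introduces twists. We compute the cohomology of evaluation representations in Section~\ref{sec:eval} and that of symmetric powers in Section~\ref{sec:sym}. The classification is proved in Section~\ref{sec:class} and applied in Section~\ref{sec:appl}.

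\subsection*{Notation}
The field $k$ is algebraically closed of characteristic zero, and unadorned tensor products are over $k$. We fix a finite-dimensional simple Lie algebra $\g$, with Killing form $(\,,)$, Casimir tensor $\Omega$ and highest root $\theta$. The variety $X$ is smooth, irreducible and affine of dimension $d\ge1$. The finite group $\Gamma$ acts on $\g$ by automorphisms and acts faithfully on $X$. We put $A=k[X]$ and $B=A^\Gamma$. Invariants of a group or a Lie algebra are indicated by a superscript.

\section{Review of some results on deformations}\label{sec:review}

Let $L$ be a Lie algebra, $U=U(L)$, and let $U_{\le a}$ be the standard filtration. We write $\HH^p(U)$ for the cohomology of the Hochschild complex $C^\bullet(U,U)$. The following facts are standard.

\begin{prop}\label{prop:facts}\mbox{}
\begin{enumerate}
\item Restriction to $L$ followed by antisymmetrization, $\nu\mapsto\bar\nu$, induces isomorphisms $\HH^p(U)\cong H^p(L,U)$, where $U$ carries the adjoint action {\rm\cite[XIII.5]{CE}}. Symmetrization identifies this module with $\bigoplus_m S^mL$.
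\item A perfect Lie algebra has a universal central extension $\widehat L$. One has $H_1(\widehat L)=H_2(\widehat L)=0$, and derivations of $L$ lift uniquely to $\widehat L$ {\rm\cite{Ne}}.
\item $H^1(\g,M)=H^2(\g,M)=0$ for every locally finite $\g$-module $M$. If $\g$ is not of type $A$, then $\Hom_\g(\g\ot\g,\g)$ is spanned by the bracket.
\item A positively graded Lie algebra with finite-dimensional $H_1$ and $H_2$ is finitely presented.
\end{enumerate}
\end{prop}

\begin{defin}[Deformations]\label{def:def}
A \emph{deformation} of $U$ is an associative product $\mu=\sum_{j\ge0}\hbar^j\mu_j$ on the $k[[\hbar]]$-module $U[[\hbar]]$ such that $\mu_0$ is the given product. Two deformations are \emph{equivalent} if there is an isomorphism between them that is the identity modulo $\hbar$. A cochain $U^{\ot p}\to U$ is \emph{bounded} if it maps each $U_{\le a}^{\ot p}$ into some $U_{\le e}$, and $\mu$ is bounded if every $\mu_j$ is. We put
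\[
\HH^p_f(U)=\textstyle\bigoplus_m H^p(L,S^mL)\subseteq\HH^p(U).
\]
\end{defin}

\begin{lem}\label{lem:bounded}\mbox{}
\begin{enumerate}
\item The class of a bounded $2$-cocycle $\nu$ lies in $\HH^2_f(U)$. If it is zero, then $\nu$ is the coboundary of a bounded cochain.
\item If $L$ is finitely presented, then $\HH^2(U)=\HH^2_f(U)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The values of $\bar\nu$ lie in some $U_{\le e}$, which is a direct summand of the $L$-module $U$. This gives the first claim. If the class is zero, then $\bar\nu$ is the coboundary of some $\beta_0:L\to U_{\le e}$, and $\nu$ is the coboundary of some $\beta:U\to U$. The $1$-cocycle $\beta|_L-\beta_0$ extends to a derivation of $U$, so we may assume $\beta|_L=\beta_0$. The formula $\beta(au)=a\beta(u)+\beta(a)u-\nu(a,u)$, $a\in L$, shows by induction that $\beta$ is bounded.

(b) In an abelian extension of $L$ by $\bigoplus_mS^mL$, lift a finite set of generators. The finitely many relators take values in $\bigoplus_{m\le e}S^mL$ for some $e$. Hence the induced extension by $\bigoplus_{m>e}S^mL$ splits.
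\end{proof}

\section{Equivariant map algebras and their twists}\label{sec:twists}

\begin{defin}
Let $\M=(\g\ot A)^\Gamma$, and let $\fV=\Der(A)^\Gamma$ be the Lie algebra of invariant vector fields. We call $\M$ \emph{admissible} if it is perfect and the points of $X$ with non-trivial stabilizer form a subset of codimension at least three (empty if $d\le2$).
\end{defin}

If $\Gamma$ acts freely, then $\M\ot_BA\cong\g\ot A$ and $A$ is faithfully flat over $B$. So $\M$ is perfect, and hence admissible.

\begin{example}[Toroidal and multiloop algebras]
For $X=(k^\times)^d$ and trivial $\Gamma$, the algebra $\Mh$ is the \emph{toroidal Lie algebra} in $d$ variables. If $\Gamma$ acts on this torus by translations, then $\M$ is a multiloop algebra \cite[Example~3.12]{NSS}. It is admissible.
\end{example}

\begin{example}[Onsager algebras in several variables]
Let $\Gamma=\{1,\sigma\}$ act on $(k^\times)^d$ by inversion and on $\g$ by an involution with $\g^\sigma$ semisimple. Then $\M$ is perfect \cite[Example~3.8]{NSS} and the fixed points are isolated. So $\M$ is admissible for $d\ge3$.
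\end{example}

Suppose that $\M$ is perfect. Let $Z$ be the kernel of $\Mh\to\M$, and put $U=U(\Mh)$ and $R=S(Z)\subseteq U$. The Lie algebra $\fV$ acts on $\M$ by derivations, hence on $\Mh$, $U$ and $R$. An element $z\ot D_1\ot\dots\ot D_p$ of
\[
\cT^p=R\ot U(\fV)^{\ot p}
\]
defines the bounded cochain $(u_1,\dots,u_p)\mapsto z\,D_1(u_1)\cdots D_p(u_p)$. The Leibniz rule defines substitution operations $\circ_i$ on $\cT$ that are compatible with substitution of cochains. This is the complex of polydifferential operators of the Lie algebroid $R\ot\fV$, see \cite{Xu,Cal}. Its differential is $R$-linear, and is the cobar differential of the coalgebra $U(\fV)$. Thus $H^p(\cT)=R\ot\Lambda^p\fV$ by \cite[\S2]{Dr90}, and we obtain a map
\[
\iota:R\ot\Lambda^p\fV\to\HH^p_f(U).
\]

\begin{defin}[Twists]
Let $J\in\cT^2[[\hbar]]$ be congruent to $1\ot1\ot1$ modulo $\hbar$ and satisfy $J\circ_1J=J\circ_2J$. The deformation $U_J$ of $U$ defined by $J$ is called a \emph{twist}.
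\end{defin}

For example, commuting fields $\xi,\eta\in\fV$ give $J=1\ot\exp(\hbar\,\xi\ot\eta)$. For $\xi=t_1\partial_1$ and $\eta=t_2\partial_2$ on a torus, this multiplies the product of two homogeneous elements by a power of $e^\hbar$.

The ideal $ZR$ of $R$ is stable under $\fV$. So the reduction of $J$ modulo $ZR$ defines an associative product on $A[[\hbar]]$. Call this algebra $A_J$. Let $\ev:U\to U(\g)\ot A$ be the homomorphism induced by $\Mh\to\g\ot A$. It combines the one-point evaluation maps of \cite{NSS}.

\begin{lem}\label{lem:ev}
For every finite-dimensional $\g$-module $V$, the map $\ev$ induces an algebra homomorphism $U_J\to\End(V)\ot A_J$.
\end{lem}

\begin{proof}
The homomorphism $\ev$ kills $Z$ and commutes with $\fV$.
\end{proof}

\section{Cohomology of evaluation representations}\label{sec:eval}

We first show that extensions by evaluation representations depend only on finitely many derivatives. In the next two lemmas, $K$ is a finitely generated commutative $k$-algebra, $C$ is a finitely generated commutative $K$-algebra and $I$ is an ideal of $C$. We let $\fl$ be a Lie algebra over $C$ that is finitely generated as a $C$-module and free as a $K$-module. Extensions are extensions of Lie algebras over $K$. For an extension $E\to\fl$, we denote by $E_N$ the preimage of $I^N\fl$.

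\begin{lem}\label{lem:AR}
There is an integer $N\ge2$ such that $[E_N,E_N]\cap W\subseteq W^\fl$ for every abelian extension $0\to W\to E\to\fl\to0$ in which $I^2\fl$ annihilates $W$.
\end{lem}

\begin{proof}
In this proof tensor products are over $K$. Put $Q=(\fl\ot\fl)^{\oplus3}$, and define
\[
\partial:\fl^{\ot3}\to Q,\qquad u_1\ot u_2\ot u_3\mapsto\big(u_1\ot[u_2,u_3],\ u_2\ot[u_3,u_1],\ u_3\ot[u_1,u_2]\big).
\]
Let $b_1\ot b_2\ot b_3\in C^{\ot3}$ act on the $i$-th summand of $Q$ as $b_i\ot b_{i+1}b_{i+2}$, with indices modulo three. Then $\partial$ is a homomorphism of finitely generated modules over the Noetherian ring $C^{\ot3}$. Let $\cI$ be the ideal generated by $I\ot I\ot I$. By the Artin--Rees lemma there is a $j\ge1$ with
\[
\im\partial\cap\cI^jQ\subseteq\cI^2\im\partial=\partial(\cI^2\fl^{\ot3}).
\]
We take $N=2j$.

Let $c:\fl\ot\fl\to W$ be the cocycle of a $K$-linear section of $E$, and let $\bar c:Q\to W$ be the sum of its values on the three summands. The cocycle identity reads
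\begin{equation}\label{eq:cocycle}
\bar c\,\partial(u_1\ot u_2\ot u_3)=-u_1\cdot c(u_2,u_3)-u_2\cdot c(u_3,u_1)-u_3\cdot c(u_1,u_2).
\end{equation}
Thus $\bar c\,\partial$ vanishes on $\cI^2\fl^{\ot3}$. An element of $[E_N,E_N]\cap W$ has the form $w=\sum_ic(u_i,v_i)$, with $u_i,v_i\in I^N\fl$ and $\sum_i[u_i,v_i]=0$. For $a\in\fl$, put $T=\sum_ia\ot u_i\ot v_i$. The first component of $\partial T$ is zero. The other two are sums of tensors with both factors in $I^{2j}\fl$. Hence $\partial T\in\cI^jQ$, and so $\bar c\,\partial T=0$. By \eqref{eq:cocycle}, this says that $a\cdot w=0$.
\end{proof}

\begin{lem}\label{lem:reduce}
Suppose $\fl$ is perfect, and let $\fl'\to\fl$ be a central extension. Let $V$ be a module over $\fl/I\fl$ with $V^\fl=0$, and let $0\to V\to E\to\fl'\to0$ be an abelian extension. Then the kernel $W$ of $E\to\fl$ is abelian and is annihilated by $I^2\fl$. With $N$ as above,
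\[
\bar E=E/([E_N,E_N]+W^\fl)
\]
is an extension of $\fl/I^{2N}\fl$ by $\bar W=W/W^\fl$. Moreover $V$ embeds in $\bar W$, and $\bar W^\fl=0$. If $\bar W=V$, then $E$ is the pullback of $\bar E$ to $\fl'$.
\end{lem}

\begin{proof}
The bracket induces an invariant map $\Lambda^2(W/V)\to V$. It is zero because $W/V$ is a trivial module and $V^\fl=0$. The ideal $I\fl$ annihilates $V$ and $W/V$, so $I^2\fl=[I\fl,I\fl]$ annihilates $W$. The ideal $[E_N,E_N]$ maps onto $I^{2N}\fl$, and Lemma~\ref{lem:AR} gives the description of $\bar E$. We have $V\cap W^\fl=0$, and $\bar W^\fl=0$ because $\fl$ is perfect. The last claim follows from the five lemma.
\end{proof}

Our first use of these lemmas will allow us to drop boundedness for trivial $\Gamma$.

\begin{prop}\label{prop:fp}
The universal central extension of $\g\ot A$ is finitely presented.
\end{prop}

\begin{proof}
First let $\fl=\g\ot k[t_1,\dots,t_e]$ and $I=(t_1,\dots,t_e)$. Then $\widehat\fl=\g\ltimes\fn$, where $\fn$ is positively graded with finite-dimensional components. By the Hochschild--Serre theorem and Proposition~\ref{prop:facts}(b), $H_1(\fn)$ and $H_2(\fn)$ have no $\g$-invariants. It follows that $H_1(\fn)=H_1(I\fl)$, so $\fn$ is generated in degree one.

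Let $V$ be the component of $H_2(\fn)$ of some degree $j>2N+1$. Choose a homogeneous $\g$-equivariant cocycle $\Lambda^2\fn\to V$ inducing the identity on $V$. It defines a graded extension $E$ of $\widehat\fl$ by $V$, whose positive part is generated in degree one. Apply Lemma~\ref{lem:reduce}. Elements of $W$ of degree $2N$ are invariant, since $\fl\cdot W\subseteq V$ and $I^2\fl\cdot W=0$. So $\bar E$ vanishes in degree $2N$, and therefore in all higher degrees. As $V$ embeds in $\bar E$, we get $V=0$. By Proposition~\ref{prop:facts}(d), $\fn$ is finitely presented, and so is $\widehat\fl$.

Now write $A=k[t_1,\dots,t_e]/(f_1,\dots,f_s)$, and let $\mathfrak k$ be the kernel of $\widehat\fl\to\g\ot A$. The universal central extension of $\g\ot A$ is $\widehat\fl/[\widehat\fl,\mathfrak k]$. The ideal $[\widehat\fl,\mathfrak k]$ is generated by the brackets of the generators of $\widehat\fl$ with lifts of a basis of $\sum_i\g\ot f_i$.
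\end{proof}

We now turn to evaluation representations in families. Let $n\ge1$. For a module $M$ over $k[X^n]$, put $V(M)=\g^{\ot n}\ot M$, and let $\alpha\in\M$ act by $\sum_i\ad\alpha(x_i)$, the $i$-th term acting on the $i$-th factor. Let $\fL$ be either $\M$ or, if $\M$ is perfect, $\Mh$. Each $\xi\in\Der(A)$ gives a $1$-cocycle $\alpha\mapsto\xi\alpha$ with values in $\g\ot A$. Taking cup products, we get a map
\[
\kappa:\Der(A)^{\ot n}\ot_{k[X^n]}M\to H^n(\fL,V(M)).
\]
It sends $\xi_1\ot\dots\ot\xi_n\ot m$ to the class of
\[
(\alpha_1,\dots,\alpha_n)\mapsto\sum_{\tau\in S_n}\sgn(\tau)\,(\xi_1\alpha_{\tau1}\ot\dots\ot\xi_n\alpha_{\tau n})\,m .
\]

\begin{defin}
Let $X^n_*\subseteq X^n$ be the open set of tuples of points that have trivial stabilizers and lie in distinct orbits. A principal open subset $O$ of $X^n$ is \emph{small} if $O\subseteq X^n_*$ and, for each $i$, there are $d$ elements of $A$ that are \'etale coordinates at every point of the $i$-th projection of $O$.
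\end{defin}

Small open sets cover $X^n_*$, and their intersections are small.

\begin{prop}\label{prop:local}
Let $O$ be small, let $M$ be a $k[O]$-module, and put $V=V(M)$.
\begin{enumerate}
\item $H^0(\fL,V)=0$. If $n\ge2$, then $H^1(\fL,V)=0$. If $n=1$, then $\kappa$ is surjective.
\item If $n\le3$, then $\kappa$ is injective.
\item Suppose $\M$ is perfect. If $n=2$, then $\kappa$ is surjective. If $n\ge3$, or if $n=1$ and $\g$ is not of type $A$, then $H^2(\fL,V)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
We extend scalars to $K=k[O]$ and put $\fl=\M\ot K$, $\fl'=\fL\ot K$ and $C=B\ot K$. The projections $O\to X$ are $K$-points $x_1,\dots,x_n$, with ideals $\fm_i\subset A\ot K$. Let $I\subset C$ be the ideal of their images in $X/\Gamma$. The quotient map is \'etale at these points, so $I(A\ot K)$ is the product of the pairwise comaximal ideals $\gamma\fm_i$, $\gamma\in\Gamma$. Taking invariants and using \'etale coordinates, we get
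\begin{equation}\label{eq:jets}
C/I^N\cong\big(K[t]/(t)^N\big)^n,\qquad \fl/I^N\fl\cong\ft_N^{\oplus n}\ot K,
\end{equation}
where $t=(t_1,\dots,t_d)$ and $\ft_N=\g\ot k[t]/(t)^N$.

Let $N\ge2$. Then $H^0(\ft_N,\g)=0$, and $H^1(\ft_N,\g)=\Hom_\g(\g\ot(t)/(t)^2,\g)$ has as a basis the partial derivatives at the origin. By the K\"unneth formula,
\begin{equation}\label{eq:kunneth}
H^p(\fl/I^N\fl,V)=0\quad\text{for }p<n,
\end{equation}
and the image of $H^n(\fl/I^N\fl,V)$ in $H^n(\fL,V)$ is that of $\kappa$.

(a) By \eqref{eq:jets}, $V^\fl=0$. Let $\delta:\fl'\to V$ be a $1$-cocycle. It maps central elements to invariants, so it factors through $\fl$. It kills $[I\fl,I\fl]$, since $I\fl$ annihilates $V$. If $\alpha\in I^2\fl$ and $\beta\in\fl$, then $[\beta,\alpha]\in[I\fl,I\fl]$, whence $\beta\cdot\delta(\alpha)=0$. So $\delta$ factors through $\fl/I^2\fl$, and (a) follows.

(b) First let $\fL=\M$. Choose $0\ne h\in\g$ and $\alpha\in\fl$ with $\alpha(x_i)=h$ for all $i$. Given $j_1,\dots,j_n$, choose $f_i\in I$ that is congruent to $t_{j_i}$ modulo $\fm_i^2$ and lies in $\fm_l^2$ for $l\ne i$. The elements $f_i\alpha$ commute and annihilate $V$, so every coboundary vanishes on $(f_1\alpha,\dots,f_n\alpha)$. On this tuple, the cocycle $\kappa(\omega)$ takes the value $h^{\ot n}\ot m$, where $m$ is the coefficient of $\partial_{j_1}\ot\dots\ot\partial_{j_n}$ in $\omega$. Thus $\kappa$ is injective.

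In the Hochschild--Serre spectral sequence of $\Mh\to\M$, the differentials ending at $H^n(\M,V)$ start at subquotients of $\Hom(\Lambda^{r-1}Z,H^{n-r}(\M,V))$ with $r\ge2$. These vanish by (a). So $H^n(\M,V)$ embeds in $H^n(\Mh,V)$.

(c) Let $E$ be an extension of $\fl'$ by $V$, and use the notation of Lemma~\ref{lem:reduce}. If $n\ge2$, then $H^1(\fl,V)=0$. So every element of $W/V$ has an invariant lift, and $\bar W=V$. The class of $E$ therefore comes from $\fl/I^{2N}\fl$, and \eqref{eq:kunneth} and the sentence following it apply.

Let $n=1$, with $\g$ not of type $A$. The subalgebra $\g\subset\ft_{2N}$ lifts to $\bar E$. As a $\g$-module, $\bar E=(\g\ot A')\oplus D$ for a $K$-module $A'$ and a trivial module $D\subseteq\bar W$. By Proposition~\ref{prop:facts}(c),
\[
[u\ot a,v\ot b]=[u,v]\ot ab+(u,v)\langle a,b\rangle,
\]
where $ab$ is a commutative unital product on $A'$ and $\langle a,b\rangle\in D$. Let $e$ be a root vector and $h$ an element of the Cartan subalgebra, and consider the Jacobi identity for $h\ot a$, $h\ot b$, $e\ot c$. Since the rank is at least two, we can take $[h,e]=0$ and $(h,h)\ne0$. This shows that $\langle a,b\rangle$ centralizes $\g\ot A'$. Taking $[h,e]=e$ then gives $a(bc)=b(ac)$, so $A'$ is associative.

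The algebra $\bar E$ is perfect and $[D,D]=0$, so $D$ is spanned by the $\langle a,b\rangle$. Thus $D\subseteq\bar W^\fl=0$. It follows that $\bar W=V$ and $\bar E=\g\ot A'$, where $A'$ is an extension of $K[t]/(t)^{2N}$ by a square-zero ideal annihilated by $(t)$. Lifting the $t_j$ gives a homomorphism $K[t]/(t)^{2N+1}\to A'$. By \eqref{eq:jets}, the map $\fl\to\fl/I^{2N}\fl$ lifts to $\bar E$. Hence $E$ splits.
\end{proof}

\section{Cohomology of symmetric powers}\label{sec:sym}

In this section $\M$ is admissible, $d\ge2$, and $\fL$ is $\M$ or $\Mh$. We put
\[
\fP=\begin{cases}\big(\Lambda^2_A\Der(A)\big)^\Gamma&\text{if }d=2,\\ 0&\text{if }d\ge3.\end{cases}
\]
The group $G=\Gamma^n\rtimes S_n$ acts on $V(k[X^n])=(\g\ot A)^{\ot n}$, commuting with $\fL$, and the invariants are $S^n\M$. The map $\kappa$ commutes with $\Gamma^n$, and with $S_n$ up to the sign character. For a vector space $W$ with trivial action, it therefore induces
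\[
\kappa:W\ot\Lambda^n\fV\to H^n(\fL,W\ot S^n\M).
\]

\begin{theo}\label{thm:sym}
Let $n\ge1$.
\begin{enumerate}
\item $H^p(\fL,W\ot S^n\M)=0$ if $p<n$ and $p\le2$.
\item The map $\kappa$ is injective for $n\le3$. For $n=2$ it extends to an isomorphism $W\ot(\Lambda^2\fV\oplus\fP)\cong H^2(\fL,W\ot S^2\M)$.
\item If $\g$ is not of type $A$, then $H^2(\fL,W\ot\M)=0$.
\end{enumerate}
\end{theo}

\begin{proof}
Put $F^p(M)=H^p(\fL,V(W\ot M))$ and $\cO=k[X^n]$. The groups we want are $F^p(\cO)^G$. Injectivity of $\kappa$ follows from Proposition~\ref{prop:local}(b) by restriction to a small open set.

Let $\check C^\bullet$ be the \v Cech complex of the structure sheaf for a finite $G$-stable cover of $X^n_*$ by small open sets. The complement of $X^n_*$ in the smooth affine variety $X^n$ has codimension at least two. So $H^0(\check C^\bullet)=\cO$. Put $\cH=H^1(\check C^\bullet)$. If $d\ge3$ or $n=1$, then the complement has codimension at least three or is empty, and $\cH=0$.

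Let $\mathbb H^p$ be the total cohomology of $C^\bullet(\fL,V(W\ot\check C^\bullet))$. One of the two spectral sequences of this double complex gives $F^0(\cO)=\mathbb H^0$ and an exact sequence
\begin{equation}\label{eq:five}
0\to F^1(\cO)\to\mathbb H^1\to F^0(\cH)\to F^2(\cO)\to\mathbb H^2 .
\end{equation}
The other starts from the groups $F^p(\check C^j)$, which are given for $p\le2$ by Proposition~\ref{prop:local}. It shows that $\mathbb H^p=0$ for $p<n$, $p\le2$. For $n=2$, it identifies $\mathbb H^2$ with $W$ tensored with the sections over $X^2_*$ of the vector bundle $\Der(A)^{\ot2}$. These sections extend to $X^2$. So $\mathbb H^2=W\ot\Der(A)^{\ot2}$, and $\kappa$ is a section of the last map in \eqref{eq:five}. For $n=1$ and $\g$ not of type $A$, it gives $\mathbb H^2=W\ot H^1(X^1_*,T_X)$, which is zero by admissibility. This proves (c), and it proves (a) and (b) for $d\ge3$.

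It remains to compute $F^0(\cH)$ for $d=2$ and $n\ge2$. Now $\Gamma$ acts freely, and the complement of $X^n_*$ is the union of the smooth subvarieties $Y=\{x_i=\gamma x_j\}$ of codimension two. Distinct ones meet in codimension at least four, so the Mayer--Vietoris sequence gives $\cH=\bigoplus_YH^2_Y(\cO)$. Each summand is filtered by the annihilators of the powers of the ideal of $Y$. The quotients are vector bundles on $Y$, and the first is the determinant of the normal bundle.

Let $n\ge3$. At a general point of $Y$, some $x_l$ is in an orbit different from those of the other points. By \cite[Corollary~4.6]{NSS}, $\M$ then has no invariants in the fibre $\g^{\ot n}$. Looking at leading terms in the filtration, we get $F^0(\cH)=0$.

Let $n=2$, let $Y$ be the diagonal, and let $r\in V(W\ot H^2_Y(\cO))$ be invariant. For $f\in B$ and $\alpha\in\M$ we have
\[
0=(f\alpha)\cdot r-f(x_2)\,\alpha\cdot r=(f(x_1)-f(x_2))\,(\ad\alpha(x_1)\ot1)\,r .
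\]
The $\alpha$ span $\g\ot A$ over $A$, and the $f(x_1)-f(x_2)$ generate the ideal of $Y$ near $Y$. Since $\g$ has trivial centre, $r$ is annihilated by that ideal. Invariance now means precisely that $r\in\Omega\ot W\ot\Lambda^2_A\Der(A)$. The group $\Gamma^2$ permutes the $Y$ transitively. The transposition fixes $\Omega$ and acts on the normal bundle of the diagonal by $-1$, hence trivially on its determinant. Thus $F^0(\cH)^G=W\ot\fP$, and \eqref{eq:five} completes the proof.
\end{proof}

\section{Classification of deformations}\label{sec:class}

Let $\M$ be admissible, and put $U=U(\Mh)$.

\begin{prop}\label{prop:HH}
Let $d\ge2$.
\begin{enumerate}
\item The map $\iota:R\ot\Lambda^p\fV\to\HH^p_f(U)$ is injective for $p=2,3$.
\item If $\g$ is not of type $A$, then the cokernel of $\iota$ for $p=2$ embeds in $R\ot\fP$. In particular, $\HH^2_f(U)\cong R\ot\Lambda^2\fV$ if $d\ge3$.
\end{enumerate}
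\end{prop}

\begin{proof}
The image under $\iota$ of $S^{m-p}Z\ot\Lambda^p\fV$ has components in $H^p(\Mh,S^a\Mh)$ only for $a\le m$. Let $\iota_m$ be the component with $a=m$. By this triangularity, it suffices to prove the statements for each $\iota_m$.

Filter $S^m\Mh$ by the submodules $\Phi_n=Z^{m-n}S^n\Mh$, $0\le n\le m$. Then
\[
\Phi_n/\Phi_{n-1}\cong S^{m-n}Z\ot S^n\M .
\]
The cocycles defining $\iota_m$ take values in $\Phi_p$, and modulo $\Phi_{p-1}$ they are those defining $\kappa$. By Theorem~\ref{thm:sym}(a), $H^{p-1}(\Mh,\Phi_m/\Phi_p)=0$. So $H^p(\Mh,\Phi_p)$ embeds in $H^p(\Mh,\Phi_m)$, and (a) follows from the injectivity of $\kappa$.

For (b), Theorem~\ref{thm:sym}(c) and Proposition~\ref{prop:facts}(b) give $H^2(\Mh,\Phi_1)=0$. This settles the case $m<2$. For $m\ge2$ we also have $H^2(\Mh,\Phi_m/\Phi_2)=0$. Hence
\[
H^2(\Mh,S^m\Mh)\cong H^2(\Mh,\Phi_2)\hookrightarrow H^2(\Mh,\Phi_2/\Phi_1)=S^{m-2}Z\ot(\Lambda^2\fV\oplus\fP),
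\]
and the image of $\iota_m$ maps onto the first summand.
\end{proof}

We come to the main theorem.

\begin{theo}\label{thm:main}
Suppose $\M$ is admissible, $\dim X\ge3$ and $\g$ is not of type $A$. Then every bounded deformation of $U(\Mh)$ is equivalent to a twist. If $\Mh$ is finitely presented, and in particular if $\Gamma$ is trivial, then every deformation of $U(\Mh)$ is equivalent to a twist.
\end{theo}

\begin{proof}
Let $\mu$ be a bounded deformation. We construct $J=\sum\hbar^iJ_i$ by induction, starting with $J_0=1\ot1\ot1$. Suppose that $J'=\sum_{i<j}\hbar^iJ_i$ satisfies $J'\circ_1J'\equiv J'\circ_2J'$ modulo $\hbar^j$. Suppose also that, after a bounded equivalence, $\mu_i$ is the cochain defined by $J_i$ for $i<j$.

The coefficient $o\in\cT^3$ of $\hbar^j$ in $J'\circ_1J'-J'\circ_2J'$ is a cocycle, namely the usual obstruction to extending $J'$. Since $\mu$ is associative, the image of $o$ in $C^3(U,U)$ is the coboundary of $\mu_j$. By Proposition~\ref{prop:HH}(a), $o$ is the coboundary of some $J_j'\in\cT^2$. Then $\mu_j-J_j'$ is a bounded Hochschild cocycle. By Proposition~\ref{prop:HH}(b) and Lemma~\ref{lem:bounded}(a), it is the sum of a cocycle $\pi\in\cT^2$ and the coboundary of a bounded cochain $\beta$.

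Put $J_j=J_j'+\pi$, and transport $\mu$ along $1+\hbar^j\beta$. This removes the coboundary and preserves boundedness, so the induction continues. The product of these equivalences converges $\hbar$-adically and identifies $\mu$ with $U_J$.

If $\Mh$ is finitely presented, the same argument applies to any $\mu$, by Lemma~\ref{lem:bounded}(b). For trivial $\Gamma$ this condition holds by Proposition~\ref{prop:fp}.
\end{proof}

Together with Lemma~\ref{lem:ev}, the theorem shows that evaluation representations survive in any such deformation.

\begin{cor}\label{cor:eval}
Let $\mathcal U$ be a deformation as in Theorem~\ref{thm:main}. There is a deformation $A_J$ of $A$ such that, for every finite-dimensional $\g$-module $V$, the evaluation map $U(\Mh)\to\End(V)\ot A$ lifts to a homomorphism $\mathcal U\to\End(V)\ot A_J$.
\end{cor}

\section{Applications}\label{sec:appl}

\subsection{Toroidal Lie algebras}

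Let $U_\hbar(\widehat\g)$ be the Drinfeld--Jimbo algebra of untwisted affine type, with generators $E_i,F_i,H_i$, $0\le i\le\ell$. Let $V$ be the $U_\hbar(\g)$-module that deforms the adjoint representation. We use the following known fact: \emph{if $\g$ is not of type $A$, the action on $V$ does not extend to $U_\hbar(\widehat\g)$.} Indeed, $\theta$ is then a multiple of a fundamental weight. So the minimal affinizations of $V$ are Kirillov--Reshetikhin modules, and these restrict to the sum of $V$ and a trivial module. See \cite{Ch95,CP96,Ch01}, and \cite{Dr85} for the Yangian version.

\begin{cor}\label{cor:toroidal}
Let $\Mh$ be the toroidal Lie algebra in $d\ge3$ variables, with $\g$ not of type $A$. No deformation $\mathcal U$ of $U(\Mh)$ admits a homomorphism $U_\hbar(\widehat\g)\to\mathcal U$ that reduces modulo $\hbar$ to the map $\widehat\g\to\Mh$ given by the variable $t_1$.
\end{cor}

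\begin{proof}
Otherwise Corollary~\ref{cor:eval} gives a homomorphism $\rho:U_\hbar(\widehat\g)\to\End(\g)\ot A_J$. Recall that $U_\hbar(\g)\cong U(\g)[[\hbar]]$ \cite[\S6.5]{CP}. Since $H^1(\g,\End(\g)\ot A)=0$, we may conjugate $\rho$ so that $U_\hbar(\g)$ acts through $\End(V)\ot1$.

The element $\rho(E_0)$ has weight $-\theta$ and commutes with $F_1,\dots,F_\ell$. These are linear equations with coefficients in $k[[\hbar]]$. Modulo $\hbar$, their solutions in $\End(\g)$ form a line, by Proposition~\ref{prop:facts}(c). As $A_J$ is torsion-free over $k[[\hbar]]$, it follows that $\rho(E_0)=e\ot a$. Here $e\in\End(V)$ reduces to the action of a root vector for $-\theta$, and $a\equiv t_1$ is invertible. In the same way $\rho(F_0)=f\ot b$. The canonical central element $H_0+H_\theta$ maps to $1\ot c$ for some $c\in\hbar A_J$. Writing $[x]$ for the quantum number at the affine node, we have
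\begin{equation}\label{eq:EF}
ef\ot ab-fe\ot ba=[c-H_\theta].
\end{equation}

The zero weight space of $V$ has rank at least two, so it contains a vector $v\notin\hbar V$ with $ev=0$. Then $efv\ot ab=v\ot[c]$. Now $efv\in eV_\theta$, and modulo $\hbar$ the generator of $eV_\theta$ is a non-zero multiple of the coroot of $\theta$, which is independent of $v$. Hence $[c]=0$, and so $c=0$. Applying \eqref{eq:EF} to $V_\theta$ shows that $ba$ is a scalar $\lambda\in k[[\hbar]]$. Thus $b=\lambda a^{-1}$. Each defining relation of $U_\hbar(\widehat\g)$ is homogeneous in $a$. So $E_0\mapsto e$, $F_0\mapsto\lambda f$, $H_0\mapsto-H_\theta$ extends the action on $V$ to $U_\hbar(\widehat\g)$, a contradiction.
\end{proof}

Thus, outside type $A$, a presentation that contains the quantum affine relations in one of the variables cannot define a flat deformation of $U(\Mh)$, whatever the remaining relations are.

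\subsection{First order deformations and surfaces}

For $\M$ itself no filtration is needed. Theorem~\ref{thm:sym}, together with $H^2(\M,k)=Z^*$, gives the following.

\begin{cor}\label{cor:first}
If $\M$ is admissible, $d\ge2$ and $\g$ is not of type $A$, then $H^2(\M,\M)=0$ and
\[
\HH^2_f(U(\M))\cong Z^*\oplus\Lambda^2\fV\oplus\fP .
\]
\end{cor}

The first summand comes from central characters of $U(\Mh)$, and the second from twists. The third is non-zero only for surfaces. Thus each invariant bivector field on a surface deforms the commutator in $U(\M)$, to first order, by a term that is quadratic in $\M$. This is the shape of the relations of the deformed double current algebras in \cite{GY}. By Proposition~\ref{prop:HH}(b), passing to $\Mh$ adds nothing to the twists and these classes, apart from coefficients in $R$.

\subsection{Lie bialgebra structures}

Here $\g$ may be of any type, and $\M$ need not be admissible.

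\begin{prop}\label{prop:bialg}
If $d\ge2$, then $H^1(\M,\Lambda^2\M)=0$. Every Lie bialgebra structure on $\M$ is triangular: it is the coboundary of a unique $r\in\Lambda^2\M$, and $r$ satisfies the classical Yang--Baxter equation.
\end{prop}

\begin{proof}
Let $\delta:\M\to\Lambda^2\M\subseteq V(k[X^2])$ be a cocycle. By Proposition~\ref{prop:local}(a), on each small open set there is a unique $r$ with $\delta(\alpha)=\alpha\cdot r$ for all $\alpha$. These glue to a rational map $r$ from $X^2$ to $\g\ot\g$ that is regular on $X^2_*$.

Suppose $r$ has a pole along a prime divisor. Since $d\ge2$, this divisor is $D\times X$ or $X\times D$ for some $D\subset X$, say the former. At a general point $(x_1,x_2)$ of it, the leading coefficient of $r$ is a non-zero $\M$-invariant element of $\g\ot\g$. But by \cite[Corollary~4.6]{NSS}, $\M$ contains elements that vanish at $x_1$ and take an arbitrary value at $x_2$. So there is no such invariant, and $r$ is regular.

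By uniqueness, $r$ is skew and $\Gamma^2$-invariant. The co-Jacobi identity says that $[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]$ is $\M$-invariant. It is therefore zero, by Proposition~\ref{prop:local}(a).
\end{proof}

For $d=1$ the diagonal is a divisor, and $r=\Omega/(x_1-x_2)$ gives the cobracket of the Yangian. So the class $\Omega$ on the diagonal accounts both for the coproduct in dimension one and for the summand $\fP$ in dimension two.

\subsection{Type $A$}

The type of $\g$ enters Sections~\ref{sec:eval}--\ref{sec:class} only through the vanishing in Theorem~\ref{thm:sym}(c) and its local version. This vanishing fails for $\g=\mathfrak{sl}_m$, $m\ge3$, and trivial $\Gamma$. A non-zero Poisson bracket on $A$ then gives the non-trivial cocycle
\[
(u\ot a,v\ot b)\mapsto(uv+vu)_0\ot\{a,b\},
\]
where the subscript denotes the traceless part. It is the first order effect of replacing $A$ by a noncommutative ring, such as a quantum torus.

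For admissible $\M$ with $d\ge3$ and arbitrary $\g$, the proof of Proposition~\ref{prop:HH} still shows that $H^2(\Mh,S^m\Mh)$ is the sum of the images of $\iota_m$ and of $H^2(\Mh,\Phi_1)$. Hence, modulo twists, every class in $\HH^2_f(U(\Mh))$ is represented by a cocycle with values in $R+R\,\Mh$. In other words, it deforms the commutator only by terms that are at most linear over $R$.

\begin{thebibliography}{BDMN}

\bibitem[BZ]{BZ} G.~Benkart and E.~Zelmanov, \emph{Lie algebras graded by finite root systems and intersection matrix algebras}, Invent. Math. \textbf{126} (1996).

\bibitem[BM]{BM} S.~Berman and R.~V. Moody, \emph{Lie algebras graded by finite root systems and the intersection matrix algebras of Slodowy}, Invent. Math. \textbf{108} (1992).

\bibitem[BDMN]{BDMN} B.~Boe, C.~Drupieski, T.~Macedo and D.~Nakano, \emph{Extensions for generalized current algebras}, Contemp. Math. \textbf{683} (2017).

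\bibitem[Cal]{Cal} D.~Calaque, \emph{Formality for Lie algebroids}, Comm. Math. Phys. \textbf{257} (2005).

\bibitem[CE]{CE} H.~Cartan and S.~Eilenberg, \emph{Homological algebra}, Princeton University Press, 1956.

\bibitem[Ch95]{Ch95} V.~Chari, \emph{Minimal affinizations of representations of quantum groups: the rank $2$ case}, Publ. Res. Inst. Math. Sci. \textbf{31} (1995).

\bibitem[Ch01]{Ch01} V.~Chari, \emph{On the fermionic formula and the Kirillov--Reshetikhin conjecture}, Int. Math. Res. Not. (2001).

\bibitem[CP94]{CP} V.~Chari and A.~Pressley, \emph{A guide to quantum groups}, Cambridge University Press, 1994.

\bibitem[CP96]{CP96} V.~Chari and A.~Pressley, \emph{Minimal affinizations of representations of quantum groups: the simply laced case}, J. Algebra \textbf{184} (1996).

\bibitem[CJKT]{CJKT} F.~Chen, N.~Jing, F.~Kong and S.~Tan, \emph{Twisted quantum affinizations and quantization of extended affine Lie algebras}, Trans. Amer. Math. Soc. \textbf{376} (2023).

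\bibitem[Cos]{Cos} K.~Costello, \emph{Holography and Koszul duality: the example of the M2 brane}, arXiv:1705.02500.

\bibitem[Dr85]{Dr85} V.~G. Drinfeld, \emph{Hopf algebras and the quantum Yang--Baxter equation}, Soviet Math. Dokl. \textbf{32} (1985).

\bibitem[Dr90]{Dr90} V.~G. Drinfeld, \emph{Quasi-Hopf algebras}, Leningrad Math. J. \textbf{1} (1990).

\bibitem[ER]{ER} B.~Enriquez and V.~Rubtsov, \emph{Quasi-Hopf algebras associated with $\mathfrak{sl}_2$ and complex curves}, Israel J. Math. \textbf{112} (1999).

\bibitem[GJXZ]{GJXZ} Y.~Gao, N.~Jing, L.~Xia and H.~Zhang, \emph{Quantum $N$-toroidal algebras and extended quantized GIM algebras of $N$-fold affinization}, arXiv:1907.06301.

\bibitem[GKV]{GKV} V.~Ginzburg, M.~Kapranov and E.~Vasserot, \emph{Langlands reciprocity for algebraic surfaces}, Math. Res. Lett. \textbf{2} (1995).

\bibitem[Gu]{Gu} N.~Guay, \emph{Affine Yangians and deformed double current algebras in type $A$}, Adv. Math. \textbf{211} (2007).

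\bibitem[GY]{GY} N.~Guay and Y.~Yang, \emph{On deformed double current algebras for simple Lie algebras}, Math. Res. Lett. \textbf{24} (2017).

\bibitem[Ko]{Ko} R.~Kodera, \emph{Extensions between finite-dimensional simple modules over a generalized current Lie algebra}, Transform. Groups \textbf{15} (2010).

\bibitem[MSZ]{MSZ} F.~Montaner, A.~Stolin and E.~Zelmanov, \emph{Classification of Lie bialgebras over current algebras}, Selecta Math. \textbf{16} (2010).

\bibitem[Ne]{Ne} E.~Neher, \emph{An introduction to universal central extensions of Lie superalgebras}, in: Groups, rings, Lie and Hopf algebras, Kluwer, 2003.

\bibitem[NS]{NS} E.~Neher and A.~Savage, \emph{Extensions and block decompositions for finite-dimensional representations of equivariant map algebras}, Transform. Groups \textbf{20} (2015).

\bibitem[NSS]{NSS} E.~Neher, A.~Savage and P.~Senesi, \emph{Irreducible finite-dimensional representations of equivariant map algebras}, Trans. Amer. Math. Soc. \textbf{364} (2012).

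\bibitem[Xu]{Xu} P.~Xu, \emph{Quantum groupoids}, Comm. Math. Phys. \textbf{216} (2001).

\end{thebibliography}

\end{document}
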